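\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\alph*)}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\ }{\par\medskip}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Arr}{\mathcal{E}^{\to}}
\newcommand{\y}{\mathrm{y}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lx}{\mathbin{\widehat{\times}}}
\DeclareMathOperator{\Ex}{Ex}
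\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Exq}{\Ex_{\mathrm{q}}}
\newcommand{\Sdq}{\Sd_{\mathrm{q}}}

\title{A left exact small object argument\\ and an $\Ex^\infty$ for quasi-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a fibrant replacement for the Joyal model structure that preserves finite limits and filtered colimits.
Like Kan's $\Ex^\infty$, it iterates a right adjoint defined by explicit finite simplicial sets.
More generally, under a mild hypothesis, a Cisinski model structure on a presheaf category has a left exact fibrant replacement exactly when supports and twisted symmetric powers preserve its weak equivalences.
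For model structures on simplicial sets, on $\Theta_n$-sets, and for localizations of simplicial presheaves, this just means that weak equivalences are closed under products.
The proofs rest on a saturation principle for cells attached in the category of left exact functors.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Kan's functor $\Ex^\infty$ \cite{Kan57} replaces a simplicial set by a weakly equivalent Kan complex, and it preserves filtered colimits and finite limits.
Because it is \emph{left exact}, it takes a monoid, ring or category internal to simplicial sets to a structure of the same kind.
Quillen uses this to put model structures on categories of simplicial algebras \cite[\S II.4]{Qui67}.

In \emph{Joyal's model structure} on simplicial sets \cite{Joy08}, the fibrant objects are instead the quasi-categories.
Here one usually obtains a fibrant replacement by applying the small object argument of Quillen \cite{Qui67} or Garner \cite{Gar09} to the inner horns, or by a detour through simplicial categories.
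None of these functors preserves binary products.
To our knowledge it has been open whether the Joyal model structure has any fibrant replacement that does, let alone a left exact one.

Cavallo and Sattler \cite{CS25} analyze the small object argument through its one-step factorization, a pointed endofunctor of the arrow category.
They show that the argument needs only a \emph{backdrop}, a class of maps admitting cobase changes and colimits of chains.
They then obtain \emph{saturation principles}, which carry a property from the generators to the left factors along just those colimits.

We work in a similar spirit in the category of left exact functors.
Colimits there are not pointwise, and in general we have no homotopical control over them.
But we can compute the cell attachments and chains that a small object argument requires, and we can prove a saturation principle for them.
This gives an $\Ex^\infty$ for quasi-categories, and it tells us which other model structures on presheaves have a left exact fibrant replacement.

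\subsection{Results}

A \emph{fibrant replacement} is a functor $R$ valued in fibrant objects together with a natural weak equivalence $\eta \colon \mathrm{Id} \to R$.

Let $H_n$ be the finite set of triples $(m,k,b)$ where $0<k<m$ and $b$ is an $n$-simplex of $\Delta^m$ not belonging to the horn $\Lambda^m_k$.
The finite simplicial sets
\[
  \Sdq^n \;=\; \Delta^n \times \prod_{(m,k,b) \in H_n} \Lambda^m_k
\]
form a cosimplicial object over $\Delta^\bullet$ (Definition~\ref{def-ex}).
Put $(\Exq X)_n = \Hom(\Sdq^n,X)$, and let $\Exq^\infty X$ be the colimit of $X \to \Exq X \to \Exq\Exq X \to \cdots$.

\begin{restated}{thm-ex}
For every simplicial set $X$, the simplicial set $\Exq^\infty X$ is a quasi-category, and $X \to \Exq^\infty X$ is a trivial cofibration in the Joyal model structure that is bijective on vertices.
The functor $\Exq^\infty$ preserves finite limits, filtered colimits and trivial fibrations.
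\end{restated}

Kan's functor also preserves fibrations.
No left exact fibrant replacement for the Joyal model structure can do so (Remark~\ref{sharp}).

For the general statement, let $\E$ be the category of presheaves on a small category $\C$.
A \emph{Cisinski model structure} on $\E$ is a cofibrantly generated model structure whose cofibrations are the monomorphisms \cite{Cis06}.
We use the following terms throughout.
\begin{itemize}
\item The \emph{support} $\supp K$ of a presheaf $K$ is the image of $K \to 1$.
\item For $n \ge 1$ and a presheaf $Y$ with a $\Sigma_n$-action, the \emph{twisted symmetric power} of $K$ is $\Sym^n_Y K = (Y \times K^n)/\Sigma_n$.
\item The model structure is \emph{cartesian} if each functor $Y \times (-) = \Sym^1_Y$ preserves weak equivalences.
\item It is \emph{tame} if weakly equivalent objects have equal supports, or if weak equivalences are closed under transfinite composition.
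\end{itemize}

\begin{restated}{thm-main}
For a tame Cisinski model structure on $\E$, the following are equivalent:
\begin{enumerate}
\item some fibrant replacement preserves finite products;
\item some accessible fibrant replacement preserves finite limits;
\item there is an accessible, left exact functorial factorization into a weak equivalence followed by a fibration;
\item the functors $\supp$ and $\Sym^n_Y$ preserve weak equivalences;
\item the model structure transfers to the models in $\E$ of every finite limit theory.
\end{enumerate}
If weakly equivalent objects have equal supports, the first factor in (c) can be taken to be a trivial cofibration.
\end{restated}

In most settings of interest, only the case $n=1$ of (d) needs to be checked:

\begin{restated}{thm-cartesian}
Fix a Cisinski model structure on $\E$ and suppose that either
\begin{enumerate}[label=(\roman*)]
\item $\C$ is an Eilenberg--Zilber category with a terminal object that maps to every object, or
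\item $\C = \mathcal{D} \times \Delta$ and objectwise weak homotopy equivalences are weak equivalences.
\end{enumerate}
Then there is a left exact fibrant replacement if and only if the model structure is cartesian.
In that case it is tame and satisfies all the conditions of Theorem~\ref{thm-main}.
\end{restated}

This covers complete Segal spaces, $\Theta_n$-spaces, $n$-quasi-categories, and every localization of spaces at a set of maps.
It also gives a Joyal model structure on the simplicial objects of any locally finitely presentable category (Corollary~\ref{lfp}).
Cubical sets show that some hypothesis like (i) or (ii) is needed.
The model structure generated by an interval with connections has a left exact fibrant replacement.
The type-theoretic model structure on cartesian cubical sets is cartesian but has none (Section~\ref{sec-cubical}).

We work in classical set theory with choice.

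\subsection{Intuition}

\subsubsection{Quillen's one-step factorization}

Let $J$ be a set of inclusions $j \colon A_j \to B_j$ of presheaves.
The first step of Quillen's factorization of $f \colon X \to X'$ glues a copy of $B_j$ to $X$ for each square $j \to f$.
At an object $c \in \C$, the result is the set
\begin{equation}\label{quillen-step}
  \Arr(\id_{\y c},f) \;\sqcup \coprod_{j \in J}\ \coprod_{b \in (B_j)_c \setminus (A_j)_c} \Arr(j,f),
\end{equation}
where $\y$ is the Yoneda embedding and the first summand is $X_c$.
As a functor of $f$, this is a coproduct of representables.
It therefore preserves pullbacks, but not products.

\subsubsection{The left exact one-step factorization}

Among left exact functors, the coproduct of two representables is represented by the \emph{product} of the representing objects.
An infinite coproduct is the filtered colimit of its finite subcoproducts.
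If we read \eqref{quillen-step} in this way, we obtain a left exact functor that still solves every lifting problem against $f$.
We can iterate it, since filtered colimits commute with finite limits.

The difficulty is that we have added far more than solutions to lifting problems.
Take a single generator $A \to B$ and $X' = 1$.
The new elements are then formal expressions $\varphi\langle b_1,\ldots,b_n\rangle$, in which a function $\varphi \colon A^n \to X$ is applied to elements of $B$.
They are unavoidable: if $R$ preserves products and $A \to RA$ extends to $B$, then every $\varphi$ induces a map $B^n \to RX$.

To see that these expressions do not change the homotopy type of $X$, we filter them by the number of distinct arguments outside $A$ on which they depend.
An expression drops to a lower stage when an argument falls into $A$, when two arguments coincide, or when $\varphi$ ignores an argument.
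Otherwise it is determined up to reordering.
Thus one cell attachment among left exact functors is, pointwise, an ordinary cell complex whose cells are built from symmetric powers of the generator.
This is our saturation principle, and it is the source of condition (d).

\section{Saturation for substitution systems}\label{sec-sat}

In this section we study the effect of a single cell attachment.
We retain only the structure needed to manipulate the expressions $\varphi\langle b_1,\ldots,b_n\rangle$.
The abstraction pays off because the symmetric powers are themselves an instance of it.

Fix a monomorphism $j \colon A \to B$ in $\E$, which we treat as an inclusion, and put $N_c = B_c \setminus A_c$.
We write $xu$ for the restriction of an element $x$ along a morphism $u$ of $\C$.

\subsection{Substitution systems}

\begin{definition}
A \emph{substitution at $c \in \C$} from a finite set $S$ to a finite set $S'$ is a function $\alpha \colon S \to S' \sqcup A_c$.
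Its composite $\beta\alpha$ with $\beta \colon S' \to S'' \sqcup A_c$ is formed by extending $\beta$ by the identity on $A_c$.
For $u \colon c' \to c$, restricting the values in $A_c$ along $u$ gives a substitution $\alpha u$ at $c'$.
We regard a function $S \to S'$ as a substitution at every $c$.
\end{definition}

\begin{definition}
A \emph{substitution system} $\Psi$ over $A$ consists of a presheaf $\Psi(S)$ for each finite set $S$ and a function $\alpha_* \colon \Psi(S)_c \to \Psi(S')_c$ for each substitution $\alpha$ at $c$ from $S$ to $S'$, such that
\[
  \id_* = \id, \qquad (\beta\alpha)_* = \beta_*\alpha_*, \qquad (\alpha_*\varphi)u = (\alpha u)_*(\varphi u).
\]
\end{definition}

\begin{definition}\label{def-extension}
The \emph{extension} of a substitution system $\Psi$ along $j$ is given by
\[
  \Psi[B]_c = \colim_{S \subseteq N_c \text{ finite}} \Psi(S)_c,
\]
where the colimit is taken along inclusions.

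Given any finite set $S$, an element $\varphi \in \Psi(S)_c$ and a function $b \colon S \to B_c$, choose a finite $S' \subseteq N_c$ with $b(S) \subseteq S' \sqcup A_c$.
Then $b$ is a substitution from $S$ to $S'$, and we write $\varphi\langle b\rangle \in \Psi[B]_c$ for the class of $b_*\varphi$.
This class does not depend on $S'$.
For any substitution $\alpha \colon S \to S' \sqcup A_c$ and function $b' \colon S' \to B_c$, functoriality gives
\begin{equation}\label{eq-subst}
  (\alpha_*\varphi)\langle b'\rangle = \varphi\langle [b',j_c] \circ \alpha\rangle .
\end{equation}
For $u \colon c' \to c$ and $S \subseteq N_c$, define the restriction of the class of $\varphi \in \Psi(S)_c$ to be $(\varphi u)\langle s \mapsto su\rangle$.
By \eqref{eq-subst} and the third axiom, this is compatible with enlarging $S$, and for arbitrary $b$ we have
\begin{equation}\label{eq-restrict}
  \varphi\langle b\rangle\, u = (\varphi u)\langle s \mapsto b(s)u\rangle .
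\end{equation}
Every element has the form $\varphi\langle b\rangle$.
Hence \eqref{eq-restrict} shows that $\Psi[B]$ is a presheaf and that $(\varphi,b) \mapsto \varphi\langle b\rangle$ is a morphism $\Psi(S) \times B^S \to \Psi[B]$.
For $S = \emptyset$ we obtain the \emph{extension map} $\iota \colon \Psi(\emptyset) \to \Psi[B]$.
\end{definition}

\begin{definition}
A substitution system $\Psi$ is \emph{sound at $c$} if the functor $S \mapsto \Psi(S)_c$ on finite sets and functions preserves injections and binary intersections of subsets.
It is \emph{sound} if it is sound at every $c$.
\end{definition}

The following is a form of Trnkov\'a's argument that set functors preserve nonempty intersections \cite{Trn69}.

\begin{lemma}\label{sound}
If $A_c$ is nonempty, then every substitution system is sound at $c$.
\end{lemma}
\begin{proof}
Choose $a \in A_c$.
An inclusion $i_1 \colon S_1 \to S$ has a left inverse $r$ among substitutions at $c$, which sends everything outside $S_1$ to $a$.
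So $(i_1)_*$ is injective.
Let $i_2 \colon S_2 \to S$ be another inclusion and suppose $(i_1)_*\varphi_1 = (i_2)_*\varphi_2$.
Then $\varphi_1 = (ri_2)_*\varphi_2$, and $ri_2$ factors through the inclusion of $S_1 \cap S_2$ in $S_1$.
Thus $\varphi_1$ comes from $\Psi(S_1 \cap S_2)_c$.
\end{proof}

\subsection{The cell structure of an extension}

When $\Psi$ is sound, the coprojections $\Psi(S)_c \to \Psi[B]_c$ are injective.
Moreover, the finite sets $S \subseteq N_c$ from which a given element arises are closed under intersection.
We call the members of the least such $S$ the \emph{variables} of the element.

\begin{notation}
For sound $\Psi$ and $r \le \omega$, let $F_r \subseteq \Psi[B]$ consist of the elements with at most $r$ variables.
The variables of $\varphi\langle b\rangle$ lie in the image of $b$, so $F_r$ is a subpresheaf by \eqref{eq-restrict}.
The map $\iota$ identifies $\Psi(\emptyset)$ with $F_0$, and $F_\omega = \Psi[B]$ is the union of the finite stages.

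Write $\Psi(n)$ for $\Psi(\{1,\ldots,n\})$, and $\partial\Psi(n) \subseteq \Psi(n)$ for the union of the images of the $\Psi(S)$ with $S \subsetneq \{1,\ldots,n\}$.
Let $d_n \colon D_n \to B^n$ be the inclusion of those tuples that have an entry in $A$ or two equal entries.
Both subpresheaves are $\Sigma_n$-invariant, and $\Sigma_n$ acts freely on the complement of $D_n$.

For monomorphisms $m \colon K \to L$ and $m' \colon K' \to L'$, write $m \lx m'$ for the Leibniz product $K \times L' \cup L \times K' \to L \times L'$.
\end{notation}

\begin{example}\label{powers}
Let $G \le \Sigma_n$ act on a presheaf $Y$.
Put $\Psi(S) = (Y \times (S \sqcup A)^n)/G$, viewing $S$ as a constant presheaf, and let substitutions act on each of the $n$ entries.
An element comes from a subset of $S$ exactly when that subset contains all its entries that lie in $S$, and it then does so uniquely.
Hence $\Psi$ is sound.
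We have $\Psi[B] \cong (Y \times B^n)/G$, and the variables of an element are its entries outside $A$.
In particular,
\[
  F_0 = (Y \times A^n)/G, \qquad F_{n-1} = (Y \times D_n)/G, \qquad F_n = (Y \times B^n)/G .
\]
\end{example}

\begin{lemma}\label{cells}
For a sound substitution system $\Psi$ and $n \ge 1$, the map $(\varphi,b) \mapsto \varphi\langle b\rangle$ induces a pushout square
\[
\begin{tikzcd}
  \bigl(\partial\Psi(n) \times B^n \cup \Psi(n) \times D_n\bigr)/\Sigma_n \ar[r] \ar[d,hook] & F_{n-1} \ar[d,hook] \\
  \bigl(\Psi(n) \times B^n\bigr)/\Sigma_n \ar[r] & F_n .
\end{tikzcd}
\]
\end{lemma}
\begin{proof}
A permutation $\sigma$ acts by $(\varphi,b) \mapsto (\sigma_*\varphi,b\sigma^{-1})$, so the map is invariant by \eqref{eq-subst}.
If $b \in D_n$, then the image of $b$ contains fewer than $n$ elements of $N_c$.
If $\varphi$ comes from $\varphi' \in \Psi(S)_c$ for a proper subset $S$, then $\varphi\langle b\rangle = \varphi'\langle b|_S\rangle$.
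In both cases $\varphi\langle b\rangle \in F_{n-1}$, so we have a commutative square.

The vertical maps are monomorphisms.
It therefore suffices to show that, at each $c$, the bottom map restricts to a bijection between their complements.
Suppose $\varphi \notin \partial\Psi(n)$ and $b \notin D_n$.
Then $b$ is a bijection onto a subset $S \subseteq N_c$, and $b_*\varphi \in \Psi(S)_c$ comes from no proper subset of $S$.
By injectivity of the coprojections, the set of variables of $\varphi\langle b\rangle$ is exactly $S$.

Conversely, suppose $z \in \Psi[B]_c$ has exactly $n$ variables.
For each enumeration $b$ of them there is a unique $\varphi$ with $z = \varphi\langle b\rangle$, and this $\varphi$ lies outside $\partial\Psi(n)$.
These pairs $(\varphi,b)$ form a single $\Sigma_n$-orbit.
\end{proof}

\begin{theorem}[Saturation]\label{saturation}
Let $\mathcal{M}$ be a class of maps in $\E$ that contains the isomorphisms and is closed under composition, cobase change and composites of $\omega$-chains.
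Let $r \le \omega$.
Suppose that $\mathcal{M}$ contains $(m \lx d_n)/\Sigma_n$ for every finite $n$ with $1 \le n \le r$ and every $\Sigma_n$-equivariant monomorphism $m$.
Then $\mathcal{M}$ contains $\Psi(\emptyset) \to F_r$ for every sound substitution system $\Psi$.
\end{theorem}
\begin{proof}
By Lemma~\ref{cells}, each step of $F_0 \to F_1 \to \cdots \to F_r$ is a cobase change of such a map.
\end{proof}

\subsection{Acyclic extensions}

Now equip $\E$ with a Cisinski model structure.
All objects are cofibrant, so it is left proper.
Note that passing to orbits under a group action preserves monomorphisms.

\begin{definition}
We say that $j$ is \emph{acyclic in arity $n$} if $(Y \times d_n)/\Sigma_n$ is a weak equivalence for every presheaf $Y$ with a $\Sigma_n$-action.
\end{definition}

\begin{corollary}\label{sound-acyclic}
Let $r \le \omega$, and suppose $j$ is acyclic in every finite arity $n$ with $1 \le n \le r$.
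Then $\Psi(\emptyset) \to F_r$ is a trivial cofibration for every sound $\Psi$.
\end{corollary}
\begin{proof}
Let $m \colon Y \to Y'$ be an equivariant monomorphism.
The trivial cofibration $(Y' \times d_n)/\Sigma_n$ factors as a cobase change of the trivial cofibration $(Y \times d_n)/\Sigma_n$ followed by $(m \lx d_n)/\Sigma_n$.
By two-out-of-three, the last map is a trivial cofibration.
Apply Theorem~\ref{saturation} to the class of trivial cofibrations.
\end{proof}

\begin{proposition}\label{arity-sym}
The map $j$ is acyclic in all arities $n \ge 1$ if and only if every $\Sym^n_Y(j)$ is a weak equivalence.
\end{proposition}
\begin{proof}
In Example~\ref{powers} with $G = \Sigma_n$, the map $\Sym^n_Y(j)$ is the composite $F_0 \to F_{n-1} \to F_n$, whose second factor is $(Y \times d_n)/\Sigma_n$.
The forward implication is thus a case of Corollary~\ref{sound-acyclic}.
For the converse, we use induction on $n$.
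If $j$ is acyclic in all arities below $n$, then $F_0 \to F_{n-1}$ is a weak equivalence by the same corollary.
By two-out-of-three, so is $F_{n-1} \to F_n$.
\end{proof}

The substitution systems that arise in Section~\ref{sec-soa} can fail to be sound outside the support of $A$.
This is why supports appear in our criterion.

\begin{theorem}\label{acyclic}
Suppose that every $\Sym^n_Y(j)$ is a weak equivalence.
Let $\Psi$ be any substitution system over $A$, with extension map $\iota \colon \Psi(\emptyset) \to \Psi[B]$.
\begin{enumerate}
\item If $\supp A = \supp B$, then $\iota$ is a trivial cofibration.
\item If $Z \times \supp(j)$ is a weak equivalence for all $Z \in \E$, then $\iota$ is a weak equivalence.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $U = \supp A$ and $V = \supp B$.
The system $\Psi(-) \times U$ is empty wherever $A$ is, so it is sound by Lemma~\ref{sound}.
Its extension map is $\iota \times U$, which is therefore a trivial cofibration by Proposition~\ref{arity-sym} and Corollary~\ref{sound-acyclic}.
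Hence $\iota \times V$ is a trivial cofibration in case (a), and by two-out-of-three it is a weak equivalence in case (b).
Now consider the square
\[
\begin{tikzcd}
  \Psi(\emptyset) \times V \ar[r,hook] \ar[d,"\iota \times V"'] & \Psi(\emptyset) \ar[d,"\iota"] \\
  \Psi[B] \times V \ar[r,hook] & \Psi[B] .
\end{tikzcd}
\]
Where $B_c \neq \emptyset$, the horizontal maps are bijections.
Where $B_c = \emptyset$, the vertical maps are.
So the square is a pushout.
This proves (a), and (b) follows by left properness.
\end{proof}

\section{The left exact small object argument}\label{sec-soa}

In Section~\ref{sec-step} we define the left exact one-step factorization and decompose its left factor into extension maps.
In Section~\ref{sec-iterate} we iterate it, using Theorem~\ref{acyclic} to control the result.
In Section~\ref{sec-char} we show that the hypotheses on symmetric powers and supports are necessary.

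We call a functorial factorization \emph{left exact} or \emph{accessible} when its middle object, as a functor $\Arr \to \E$, has that property.

\subsection{The one-step factorization}\label{sec-step}

Fix a set $J$ of inclusions $j \colon A_j \to B_j$ in $\E$.

\begin{notation}
Let $N(J)_c$ be the set of pairs $(j,b)$ with $j \in J$ and $b \in (B_j)_c \setminus (A_j)_c$.
For finite $T \subseteq N(J)_c$, define an object of $\Arr$ by
\[
  \theta(c,T) = \id_{\y c} \times \prod_{(j,b) \in T} j
  \;\colon\; \y c \times \prod_{(j,b) \in T} A_j \longrightarrow \y c \times \prod_{(j,b) \in T} B_j .
\]
Let $u \colon c' \to c$.
Let $T' \subseteq N(J)_{c'}$ be a finite set that contains $(j,bu)$ whenever $(j,b) \in T$ and $bu \notin A_j$.
Define $\theta(u) \colon \theta(c',T') \to \theta(c,T)$, on both domains and codomains, by
\begin{equation}\label{theta}
  (v,x) \longmapsto (uv,x'), \qquad
  x'_{(j,b)} =
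  \begin{cases}
    x_{(j,bu)} & \text{if } bu \notin A_j, \\
    buv & \text{if } bu \in A_j .
  \end{cases}
\end{equation}
We have $\theta(u)\theta(u') = \theta(uu')$: on either side, the coordinate $(j,b)$ is $x_{(j,buu')}$ if $buu' \notin A_j$ and $buu'v$ otherwise.
For $u = \id$, the map $\theta(u)$ is a product projection.
\end{notation}

\begin{definition}\label{def-step}
For $f \colon X \to X'$, define the presheaf $P_Jf$ by
\[
  (P_Jf)_c = \colim_{T \subseteq N(J)_c \text{ finite}} \Arr(\theta(c,T),f),
\]
with restriction along $u$ given by precomposition with $\theta(u)$.
The coprojections for $T = \emptyset$ define $\lambda_f \colon X \to P_Jf$.

Define $\rho_f \colon P_Jf \to X'$ by evaluating the codomain component of a square $\theta(c,T) \to f$ at the element $t(c,T) = (\id_c,(b)_{(j,b) \in T})$.
This is a well-defined map of presheaves because $\theta(u)$ sends $t(c',T')$ to $t(c,T)u$.
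We have $\rho_f\lambda_f = f$, and both maps are natural in $f$.
\end{definition}

\begin{lemma}\label{step-properties}
The functor $P_J$ preserves finite limits.
It preserves $\kappa$-filtered colimits if all $\theta(c,T)$ are $\kappa$-presentable.
For each $j \in J$ and square $(h,k) \colon j \to f$, there is a map $\ell \colon B_j \to P_Jf$ with $\ell j = \lambda_fh$ and $\rho_f\ell = k$.
\end{lemma}
\begin{proof}
The first two claims hold because $f \mapsto (P_Jf)_c$ is a filtered colimit of the functors represented by the $\theta(c,T)$.

For $b \in (A_j)_c$, put $\ell(b) = \lambda_fh(b)$.
For any other $b \in (B_j)_c$, let $\ell(b)$ be the class of
\[
  \theta(c,\{(j,b)\}) = \id_{\y c} \times j \longrightarrow j \xrightarrow{(h,k)} f .
\]
By \eqref{theta}, the restriction of this class along $u$ is the corresponding class for $bu$ if $bu \notin A_j$, and it is $\lambda_fh(bu)$ if $bu \in A_j$.
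So $\ell$ is natural.
The two equations are immediate from the definitions.
\end{proof}

The next proposition says that $P_J$ is obtained from $\dom \colon \Arr \to \E$ by attaching one cell for each $j \in J$ in the category of product-preserving functors, and so also among left exact functors.
It explains the definition but is not used later.

\begin{proposition}
Consider functors $G \colon \Arr \to \E$ that preserve finite products and are equipped with a transformation $\lambda' \colon \dom \to G$ and, for each $j \in J$, an extension $\ell'_j \colon B_j \to Gj$ of $\lambda'_j$.
The functor $P_J$, with $\lambda$ and the maps $\ell_j$ associated to the identity squares, is initial among them.
\end{proposition}
\begin{proof}
Let $g(c,T) \in G(\theta(c,T))_c$ be the element with components $\lambda'(\id_c)$ and $\ell'_j(b)$.
Comparing components, we find that $G\theta(u)$ sends $g(c',T')$ to $g(c,T)u$.
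So sending the class of $\varphi \colon \theta(c,T) \to f$ to $(G\varphi)(g(c,T))$ defines a transformation $P_J \to G$, and it respects the given structure.
It is unique because, for $G = P_J$, the element $g(c,T)$ is the class of the identity.
\end{proof}

\begin{lemma}\label{decompose}
The map $\lambda_f$ is a transfinite composite of extension maps $\Psi(\emptyset) \to \Psi[B_j]$, where $j \in J$ and $\Psi$ is a substitution system over $A_j$.
\end{lemma}
\begin{proof}
Well-order $J$.
As $J'$ ranges over the initial segments, the presheaves $P_{J'}f$ form a chain from $X$ to $P_Jf$.
It is continuous at limit stages, because each $T$ involves only finitely many members of $J$.

It remains to consider $P_{J'}f \to P_{J' \cup \{j\}}f$ for $j \notin J'$.
Put
\[
  \Psi(S)_c = \colim_{T \subseteq N(J')_c \text{ finite}} \Arr(\theta(c,T) \times j^S,f),
\]
with restriction along $u$ given by precomposition with $\theta(u) \times \id$.
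Let $\alpha \colon S \to S' \sqcup (A_j)_c$ act by precomposition with
\[
  (v,x,z) \longmapsto (v,x,z'), \qquad
  z'_s =
  \begin{cases}
    z_{\alpha(s)} & \text{if } \alpha(s) \in S', \\
    \alpha(s)v & \text{if } \alpha(s) \in (A_j)_c .
  \end{cases}
\]
This action respects identities and composition.
Both $(\alpha_*\varphi)u$ and $(\alpha u)_*(\varphi u)$ apply $\varphi$ to the triple $(uv,x',z'')$ in which $z''_s$ is $z_{\alpha(s)}$ or $\alpha(s)uv$, according to the same two cases.
So $\Psi$ is a substitution system, and $\Psi(\emptyset) = P_{J'}f$.

A finite subset of $N(J' \cup \{j\})_c$ consists of a finite $T \subseteq N(J')_c$ and a finite $S \subseteq (B_j)_c \setminus (A_j)_c$, and $\theta(c,T \sqcup S) = \theta(c,T) \times j^S$.
Hence $\Psi[B_j]_c = (P_{J' \cup \{j\}}f)_c$.
In $\Psi[B_j]$, restriction along $u$ sends $\varphi$ to $\alpha_*(\varphi u)$ with $\alpha(s) = su$, and this is precomposition with \eqref{theta}.
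So the two presheaves agree.
\end{proof}

\subsection{Iteration}\label{sec-iterate}

\begin{theorem}[Left exact small object argument]\label{soa}
Fix a Cisinski model structure on $\E$ and a set $J$ of monomorphisms such that $\Sym^n_Y(j)$ is a weak equivalence for all $n$, $Y$ and $j \in J$.
Suppose that either
\begin{enumerate}
\item $\supp(j)$ is invertible for all $j \in J$, or
\item $Z \times \supp(j)$ is a weak equivalence for all $Z \in \E$ and $j \in J$, and weak equivalences are closed under transfinite composition.
\end{enumerate}
Then there is an accessible, left exact functorial factorization into a weak equivalence followed by a map with the right lifting property against $J$.
In case (a), the first factor is a trivial cofibration.
\end{theorem}
\begin{proof}
Choose an infinite regular cardinal $\kappa$ such that all $A_j$ and all $\theta(c,T)$ are $\kappa$-presentable.
Given $f \colon X \to X'$, define a chain of objects $f_\alpha \colon X_\alpha \to X'$ over $X'$ for $\alpha \le \kappa$.
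Put $f_0 = f$ and $f_{\alpha+1} = \rho_{f_\alpha}$, with transition map $\lambda_{f_\alpha}$, and take colimits at limit ordinals.
Filtered colimits commute with finite limits in $\E$.
So by Lemma~\ref{step-properties} and induction, each functor $f \mapsto f_\alpha$ preserves finite limits and $\kappa$-filtered colimits.

A square from $j \in J$ to $f_\kappa$ factors through some $f_\alpha$ with $\alpha < \kappa$, and by Lemma~\ref{step-properties} it acquires a filler in $X_{\alpha+1}$.
Thus $f_\kappa$ has the right lifting property against $J$.

By Lemma~\ref{decompose}, $X \to X_\kappa$ is a transfinite composite of extension maps.
By Theorem~\ref{acyclic}, these are trivial cofibrations in case (a) and weak equivalences in case (b).
In each case the class in question is closed under transfinite composition.
\end{proof}

\subsection{Characterizing left exact fibrant replacement}\label{sec-char}

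An \emph{interval} is a presheaf $I$ with two disjoint points $0,1 \colon 1 \to I$ such that every projection $Z \times I \to Z$ is a weak equivalence.
Then $Z \times I$ is a cylinder object for $Z$.
Consequently, $I$-homotopy equivalences are weak equivalences, and the converse holds for maps between fibrant objects.
Whenever the cofibrations are the monomorphisms, the subobject classifier $\Omega$ is an interval, since it is injective.

\begin{lemma}\label{homotopy}
For any interval $I$, the functor $\Sym^n_Y$ preserves $I$-homotopy equivalences.
\end{lemma}
\begin{proof}
A homotopy $H \colon K \times I \to L$ induces the homotopy
\[
  ([y,k_1,\ldots,k_n],t) \longmapsto [y,H(k_1,t),\ldots,H(k_n,t)]. \qedhere
\]
\end{proof}

\begin{proposition}\label{necessary}
Fix a model structure on $\E$ whose cofibrations are the monomorphisms.
Suppose that a fibrant replacement $(R,\eta)$ preserves finite products.
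Then $\supp$ and all $\Sym^n_Y$ preserve weak equivalences, and $R$ preserves trivial fibrations.
\end{proposition}
\begin{proof}
Let $\Phi$ be $\supp$ or $\Sym^n_Y$.
We first construct a natural map $\chi \colon \Phi R \to R\Phi$ with $\chi \circ \Phi\eta = \eta\Phi$.
For $\Phi = \Sym^n_Y$, it is induced by the $\Sigma_n$-invariant composite
\[
  Y \times (RK)^n \xrightarrow{\eta \times \id} RY \times (RK)^n \cong R(Y \times K^n) \longrightarrow R\Sym^n_Y K,
\]
and the equation follows from naturality of $\eta$.
For $\Phi = \supp$, recall that an object is subterminal when its diagonal is invertible.
Hence $R\supp K$ is subterminal, and $RK \to R\supp K$ factors through $\supp RK$.
Naturality and the equation are then automatic.

Let $w$ be a weak equivalence.
Then $Rw$ is a weak equivalence between fibrant objects, so an $\Omega$-homotopy equivalence.
It follows that $\Phi Rw$ is a weak equivalence: for $\Sym^n_Y$ by Lemma~\ref{homotopy}, and for $\supp$ because objects with maps in both directions have the same support.
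The morphisms of arrows $\Phi w \to \Phi Rw \to R\Phi w$ compose to $\eta$.
So in the homotopy category, $\Phi w$ is a retract of an isomorphism.
Thus $\Phi w$ is a weak equivalence.

Finally, let $p \colon X \to X'$ be a trivial fibration.
Embed $X$ in an object $Z$ for which $Z \to 1$ is a trivial fibration.
Lifting $X \to X' \times Z$ against $p$ exhibits $p$ as a retract of $X' \times Z \to X'$.
So $Rp$ is a retract of $RX' \times RZ \to RX'$.
This is a trivial fibration because $RZ \to 1$ is both a fibration and a weak equivalence.
\end{proof}

\begin{definition}
A \emph{finite limit theory} is a small finitely complete category $\mathcal{T}$ with a chosen set $\mathcal{S}$ of objects, its \emph{sorts}.
Its category of models in $\E$ is the category $\Lex(\mathcal{T},\E)$ of left exact functors.
The model structure on $\E$ \emph{transfers} to it if there is a model structure on $\Lex(\mathcal{T},\E)$ whose weak equivalences and fibrations are created by evaluation $\Lex(\mathcal{T},\E) \to \E^{\mathcal{S}}$.
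\end{definition}

Many-sorted equational theories are a special case.
There $\mathcal{T}$ is the opposite of the category of finitely presented algebras, and $\mathcal{S}$ consists of the free algebras on one generator.

We recall Quillen's path object argument.

\begin{proposition}[{\cite[\S II.4]{Qui67}, \cite[2.5 and 2.6]{BM03}}]\label{path}
Let $U$ be a right adjoint, preserving filtered colimits, from a locally presentable category $\mathcal{K}$ to a combinatorial model category.
Define weak equivalences and fibrations in $\mathcal{K}$ through $U$.
If $\mathcal{K}$ has a fibrant replacement and functorial path objects for fibrant objects, then these classes determine a cofibrantly generated model structure. \qed
\end{proposition}

\begin{theorem}\label{thm-main}
For a tame Cisinski model structure on $\E$, the following are equivalent:
\begin{enumerate}
\item some fibrant replacement preserves finite products;
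\item some accessible fibrant replacement preserves finite limits;
\item there is an accessible, left exact functorial factorization into a weak equivalence followed by a fibration;
\item the functors $\supp$ and $\Sym^n_Y$ preserve weak equivalences;
\item the model structure transfers to the models in $\E$ of every finite limit theory.
\end{enumerate}
If weakly equivalent objects have equal supports, the first factor in (c) can be taken to be a trivial cofibration.
\end{theorem}
\begin{proof}
For (c)$\Rightarrow$(b), factor the maps $X \to 1$.
The implication (b)$\Rightarrow$(a) is trivial, and (a)$\Rightarrow$(d) is Proposition~\ref{necessary}.

For (d)$\Rightarrow$(c), apply Theorem~\ref{soa} to a generating set of trivial cofibrations.
The two alternatives in the definition of tameness give its cases (a) and (b); for the latter, note that $Z \times \supp(j) = \Sym^1_Z(\supp(j))$.
This also proves the final claim.

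For (b)$\Rightarrow$(e), we check the hypotheses of Proposition~\ref{path}.
The category $\Lex(\mathcal{T},\E)$ is locally presentable, with limits and filtered colimits computed pointwise.
So evaluation at the sorts preserves filtered colimits and is a right adjoint.
Postcomposition with a left exact fibrant replacement on $\E$ is a fibrant replacement for models.
Since (b) implies (d), the model structure is cartesian.
As in the proof of Corollary~\ref{sound-acyclic}, the Leibniz product of a monomorphism with a trivial cofibration is then a trivial cofibration.
Hence $X \to X^\Omega \to X \times X$ is a path object for each fibrant $X \in \E$.
Postcomposition with the left exact functor $(-)^\Omega$ thus gives path objects for fibrant models.

For (e)$\Rightarrow$(d), Ken Brown's lemma \cite[Lemma 1.1.12]{Hov99} reduces us to showing that the functors send each trivial cofibration $j \colon A \to B$ to a weak equivalence.
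Consider the three-sorted equational theory whose models are triples $(Y,K,Z)$ with a $\Sigma_n$-action on $Y$ and an invariant operation $Y \times K^n \to Z$.
A morphism out of the model $(Y,K,\Sym^n_YK)$ is freely determined by an equivariant map on $Y$ and a map on $K$.
Therefore
\[
  (Y,A,\Sym^n_YA) \longrightarrow (Y,B,\Sym^n_YB)
\]
is a cobase change of the free map on $j$ in the second sort.
It is thus a trivial cofibration in the transferred model structure, and so $\Sym^n_Y(j)$ is a weak equivalence.

For supports, use the theory of a map $K \to Z$ with the equation $z = z'$ in the second sort.
The free model on an object $K$ in the first sort is $K \to \supp K$.
The free map on $j$ is a trivial cofibration, so $\supp(j)$ is a weak equivalence.
\end{proof}

\section{Applications}

\subsection{Cartesian model structures}

To use Theorem~\ref{thm-main}, we need to know that symmetric powers preserve weak equivalences.
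Since $\Sigma_n$ acts freely outside $D_n$, it is enough to understand quotients by free actions.

\begin{definition}
A Cisinski model structure \emph{respects free quotients} if the following holds for every finite group $G$.
Whenever $i \colon K \to L$ is a $G$-equivariant trivial cofibration and $G$ acts freely on each $L_c \setminus K_c$, the map $i/G$ is a weak equivalence.
\end{definition}

\begin{lemma}\label{free}
If a Cisinski model structure is cartesian and respects free quotients, then every $\Sym^n_Y$ preserves weak equivalences.
\end{lemma}
\begin{proof}
By Ken Brown's lemma and Proposition~\ref{arity-sym}, it suffices to show that each trivial cofibration $j \colon A \to B$ is acyclic in every arity $n$.
We use induction on $n$.
Apply Corollary~\ref{sound-acyclic} with $r = n-1$ to Example~\ref{powers} with $G$ trivial and $Y = 1$.
This shows that $A^n \to D_n$ is a weak equivalence.
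So is $A^n \to B^n$, as the model structure is cartesian, and hence so is $d_n$.
Now $Y \times d_n$ is an equivariant trivial cofibration with free action on its complement.
Thus $(Y \times d_n)/\Sigma_n$ is a weak equivalence.
\end{proof}

We use \emph{Eilenberg--Zilber categories} in the sense of \cite[Definition 1.3.1]{Cis19}.
Examples are $\Delta$ and the categories $\Theta_n$ \cite{BR13}.
We need only the skeletal filtration \cite[Theorem 1.3.8]{Cis19}.
It presents an inclusion $K \to L$ of presheaves as the composite of a canonical $\omega$-chain.
The $n$th step is a cobase change of a coproduct of boundary inclusions $\partial\y c \to \y c$, indexed by the nondegenerate elements of degree $n$ of $L$ outside $K$.

\begin{theorem}\label{thm-cartesian}
Fix a Cisinski model structure on $\E$ and suppose that either
\begin{enumerate}[label=(\roman*)]
\item $\C$ is an Eilenberg--Zilber category with a terminal object that maps to every object, or
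\item $\C = \mathcal{D} \times \Delta$ and objectwise weak homotopy equivalences are weak equivalences.
\end{enumerate}
Then there is a left exact fibrant replacement if and only if the model structure is cartesian.
In that case it is tame and satisfies all the conditions of Theorem~\ref{thm-main}.
\end{theorem}
\begin{proof}
Necessity is Proposition~\ref{necessary} with $n = 1$.
Assume the model structure is cartesian.
By Lemma~\ref{free} and Theorem~\ref{thm-main}, it suffices to show that it respects free quotients, that it is tame, and that $\supp$ preserves weak equivalences.

\emph{Case (i).}
Let $i \colon K \to L$ be a $G$-equivariant trivial cofibration with free action on its complement.
The group permutes the nondegenerate elements outside $K$ freely.
So the skeletal filtration builds $i$ equivariantly from cells $G \times \partial\y c \to G \times \y c$.
Thus $i$ is a cofibration, and hence a trivial cofibration, in the projective model structure on $G$-objects in $\E$.
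The orbit functor is left Quillen for this model structure, so $i/G$ is a trivial cofibration.

Every nonempty presheaf has a global point, so the only supports are $\emptyset$ and $1$.
If weakly equivalent objects have equal supports, the other two claims hold at once.
Otherwise there is a weak equivalence $\emptyset \to L$ with $L$ nonempty.
Its retract $\emptyset \to 1$ is then a weak equivalence, and by taking products so is every $\emptyset \to Z$.
In that case all maps are weak equivalences, and the two claims again hold.

\emph{Case (ii).}
The Leibniz product of a monomorphism with a trivial cofibration is a trivial cofibration.
Anodyne maps of simplicial sets, viewed as maps of presheaves constant on $\mathcal{D}$, are trivial cofibrations.
So the model structure is simplicial.

Let $i \colon K \to L$ be as before, and let $EG$ be a contractible simplicial set with a free $G$-action.
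Filtering $EG$ by skeleta presents $(i \times EG)/G$ as an $\omega$-composite of cobase changes of coproducts of the maps $i \lx (\partial\Delta^n \to \Delta^n)$.
So it is a trivial cofibration, as is its cobase change
\[
  K/G \longrightarrow K/G \sqcup_{(K \times EG)/G} (L \times EG)/G .
\]
The projection from this pushout to $L/G$ is an objectwise weak homotopy equivalence.
Indeed, at $d \in \mathcal{D}$ it is the diagonal of a map of bisimplicial sets.
In each simplicial degree of $L(d)$, that map is a coproduct of identities and, by freeness, copies of $EG \to \Delta^0$.
Hence $i/G$ is a weak equivalence.

For tameness, let $(X_\alpha)$ be a continuous chain whose successor maps are weak equivalences.
We build a continuous chain of monomorphisms $(X'_\alpha)$ with compatible objectwise weak homotopy equivalences $X'_\alpha \to X_\alpha$.
Put $X'_0 = X_0$.
At successors, factor $X'_\alpha \to X_{\alpha+1}$ as a monomorphism followed by a trivial fibration.
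At limits, take colimits, using that weak homotopy equivalences are stable under filtered colimits.
The successor maps of $X'$ are trivial cofibrations by two-out-of-three.
So the composite of $X'$ is a weak equivalence, and therefore so is that of $X$.

Finally, let $\check{C}K$ be the diagonal of the simplicial object $[n] \mapsto K^{n+1}$ in $\E$.
The \v{C}ech nerve of a nonempty set is contractible, so $\check{C}K \to \supp K$ is an objectwise weak homotopy equivalence.
Every simplicial object in $\E$ is Reedy cofibrant, and its diagonal is its realization.
In a simplicial model category, realization preserves levelwise weak equivalences between Reedy cofibrant objects \cite[\S VII.3]{GJ99}.
Since finite powers preserve weak equivalences, so does $\check{C}$, and hence so does $\supp$.
\end{proof}

\begin{example}
The model structures for complete Segal spaces \cite{Rez01} and $\Theta_n$-spaces \cite{Rez10} are cartesian and fall under (ii).
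The model structure for $n$-quasi-categories on $\Theta_n$-sets \cite{Ara14} is cartesian and falls under (i).
All of them therefore have left exact fibrant replacements.
\end{example}

\begin{example}
The left Bousfield localization of the Kan--Quillen model structure at any set of maps is simplicial \cite[Theorem 4.1.1]{Hir03}, hence cartesian.
So every such localization of spaces is computed by a functor that preserves finite limits up to isomorphism.
This includes localization at a homology theory and nullification at a space.
\end{example}

\subsection{Quasi-categories}

The Joyal model structure is a cartesian Cisinski model structure on simplicial sets.
The inner horn inclusions are trivial cofibrations in it, and its fibrant objects are the quasi-categories \cite[\S1]{JT07}, \cite[Theorem 2.2.5.1]{Lur09}.
Its weak equivalences are in particular weak homotopy equivalences, so weakly equivalent objects have equal supports.

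For the set of inner horns, the colimit in Definition~\ref{def-step} has a last term, and we get a closed formula.

\begin{definition}\label{def-ex}
Let $H_n$ be the set of triples $(m,k,b)$ where $0<k<m$ and $b \colon [n] \to [m]$ is a monotone map whose image contains $[m] \setminus \{k\}$.
This forces $m \le n+1$, so $H_n$ is finite.
Put
\[
  \Sdq^n = \Delta^n \times \prod_{(m,k,b) \in H_n} \Lambda^m_k .
\]
For $u \colon [n'] \to [n]$, define $\Sdq^{n'} \to \Sdq^n$ by $(v,x) \mapsto (uv,x')$, where $x'_{(m,k,b)}$ is $x_{(m,k,bu)}$ if $(m,k,bu) \in H_{n'}$ and is $buv$ otherwise.

Put $(\Exq X)_n = \Hom(\Sdq^n,X)$.
The projections $\Sdq^n \to \Delta^n$ induce $\lambda_X \colon X \to \Exq X$.
Let $\Exq^\infty X$ be the colimit of the chain of maps $\lambda_{\Exq^rX} \colon \Exq^rX \to \Exq^{r+1}X$.
\end{definition}

\begin{example}
We have
\[
  \Sdq^0 = \Delta^0, \qquad
  \Sdq^1 = \Delta^1 \times \Lambda^2_1, \qquad
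  \Sdq^2 = \Delta^2 \times (\Lambda^2_1)^3 \times \Lambda^3_1 \times \Lambda^3_2 .
\]
An edge of $\Exq X$ is thus a pair of adjacent squares in $X$.
Its source and target are the values at the opposite corners $(0,0)$ and $(1,2)$.
A composable pair of edges $\Lambda^2_1 \to X$ acquires a composite by precomposition with the second projection.
Despite the notation, $\Sdq^n$ is not a subdivision of $\Delta^n$.
\end{example}

\begin{theorem}\label{thm-ex}
For every simplicial set $X$, the simplicial set $\Exq^\infty X$ is a quasi-category, and $X \to \Exq^\infty X$ is a trivial cofibration in the Joyal model structure that is bijective on vertices.
The functor $\Exq^\infty$ preserves finite limits, filtered colimits and trivial fibrations.
\end{theorem}
\begin{proof}
Let $J$ be the set of inner horn inclusions.
Then $N(J)_{[n]} = H_n$, and $\Sdq^n$ is the domain of $\theta([n],H_n)$.
So $\Exq X = P_J(X \to \Delta^0)$.

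By Theorem~\ref{thm-cartesian}(i), each $\Sym^n_Y$ sends the members of $J$ to weak equivalences.
Horns are nonempty, so case (a) of Theorem~\ref{soa} applies.
The horns and the domains and codomains of the $\theta([n],T)$ are finite simplicial sets, so we may take $\kappa = \omega$ in its proof.
The resulting factorization of $X \to \Delta^0$ is $X \to \Exq^\infty X \to \Delta^0$.
Thus $\Exq^\infty X$ is a quasi-category, the unit is a trivial cofibration, and $\Exq^\infty$ preserves finite limits and filtered colimits.

The unit is bijective on vertices because $H_0$ is empty.
Trivial fibrations are preserved by Proposition~\ref{necessary}.
\end{proof}

\begin{corollary}\label{joyal-fact}
The Joyal model structure has an accessible, left exact functorial factorization into a trivial cofibration followed by a fibration.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm-cartesian} and~\ref{thm-main}.
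\end{proof}

\begin{corollary}\label{lfp}
Let $\mathcal{K}$ be a locally finitely presentable category and $\mathcal{S}$ a set of finitely presentable objects.
The simplicial objects in $\mathcal{K}$ carry a model structure in which $f$ is a weak equivalence or fibration exactly when $\mathcal{K}(S,f)$ is one in the Joyal model structure for all $S \in \mathcal{S}$.
\end{corollary}
\begin{proof}
Let $\mathcal{T}$ be the opposite of the category of finitely presentable objects of $\mathcal{K}$.
By Gabriel--Ulmer duality, simplicial objects in $\mathcal{K}$ are the models of $\mathcal{T}$ in simplicial sets.
Apply condition (e) of Theorem~\ref{thm-main}.
\end{proof}

\begin{remark}\label{sharp}
Two natural strengthenings are impossible.

First, a fibrant replacement $R$ for the Joyal model structure cannot preserve both pullbacks and fibrations.
We use the standard counterexample to right properness: the pullback of $\Lambda^2_1 \to \Delta^2$ along the fibration $\Delta^{\{0,2\}} \to \Delta^2$ is $\partial\Delta^1 \to \Delta^1$, which is not a weak equivalence.
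Its image under $R$ would be the pullback along a fibration of a weak equivalence between fibrant objects, hence a weak equivalence.

Second, Corollary~\ref{joyal-fact} has no analogue for cofibrations and trivial fibrations.
Let $Z$ be the middle object of a product-preserving factorization whose second factor is a trivial fibration.
The arrow $e \colon \emptyset \to \Delta^0$ is subterminal, so $Ze$ is subterminal and nonempty.
Hence $Z$ inverts $e \to \id_{\Delta^0}$.
Any two vertices of $X$ define maps from $\id_{\Delta^0}$ to $X \to \Delta^0$ that agree on $e$.
So the first factor of $X \to \Delta^0$ identifies all vertices of $X$.
\end{remark}

\subsection{Cubical sets}\label{sec-cubical}

The cube categories used in the semantics of type theory have nontrivial automorphisms, so Theorem~\ref{thm-cartesian} does not apply to them.
Here the answer depends on the structure of the interval.

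Let $I \in \E$ have disjoint points $0,1 \colon 1 \to I$.
Let $J_I$ be the set of maps $m \lx \epsilon$, where $m$ ranges over a generating set of monomorphisms and $\epsilon$ over the two points.
There is a Cisinski model structure \emph{generated by $I$}, in which $I$ is an interval and an object is fibrant exactly when it has the right lifting property against $J_I$ \cite[Theorem 2.4.19]{Cis19}.
We say that $I$ \emph{has connections} if there are maps ${\wedge},{\vee} \colon I \times I \to I$ with
\[
  s \wedge 0 = 0 \wedge s = 0, \qquad s \vee 1 = 1 \vee s = 1, \qquad s \wedge 1 = s \vee 0 = s .
\]

\begin{proposition}
If $I$ has connections, then the model structure generated by $I$ has a left exact fibrant replacement.
\end{proposition}
\begin{proof}
Let $m \colon K \to L$ be a monomorphism.
The homotopy $((l,s),t) \mapsto (l,s \wedge t)$ on $L \times I$ restricts to the domain of $m \lx 0$.
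It shows that the inclusions of $L \times \{0\}$ into the domain and the codomain of $m \lx 0$ are both $I$-homotopy equivalences.
By Lemma~\ref{homotopy} and two-out-of-three, $\Sym^n_Y(m \lx 0)$ is a weak equivalence.
The domain and codomain both have support $\supp L$.
The same holds for $m \lx 1$, using $\vee$.
Now apply Theorem~\ref{soa}(a) to $J_I$.
\end{proof}

This covers the representable interval in Dedekind, De Morgan and Boolean cubical sets.

\begin{example}
Consider cartesian cubical sets with the model structure of \cite{CMS20,Awo23}, taking all monomorphisms as cofibrations.
Its trivial cofibrations are generated by the open box inclusions $\operatorname{graph}(\xi) \cup K \times I \to L \times I$, for $K \subseteq L$ and $\xi \colon L \to I$.
This class is closed under product with any object, so the model structure is cartesian by Ken Brown's lemma.

The map $I \to 1$ is a weak equivalence.
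However, $\Sym^2_1 I = I^2/\Sigma_2$ is not contractible, by an argument of Sattler; see the introduction of \cite{ACCRS26} and \cite[\S4.2]{CS25}.
By Proposition~\ref{necessary}, no fibrant replacement for this model structure preserves finite products.
\end{example}

\section{Related work and unanswered questions}

\subsection{Variants of Kan's functor}

Kan's construction has been adapted to several other homotopy theories.
Morel and Voevodsky combine it with the Godement resolution to get a left exact fibrant replacement for simplicial sheaves on a site of finite type \cite[\S2, Theorem 1.66]{MV99}.
Douteau defines a version for stratified simplicial sets \cite{Dou21}.
Carranza, Kapulkin and Lindsey define an $\Ex$ for marked simplicial sets, which computes the localization of a quasi-category admitting a calculus of fractions \cite{CKL23}.
None of these is a fibrant replacement for the Joyal model structure.

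The closest result we know for quasi-categories is that Quillen's small object argument for inner horns preserves pullbacks and filtered colimits.
Meadows uses this in constructing the local Joyal model structure \cite{Mea16}.
Preservation of pullbacks alone does not give a replacement for simplicial algebras, for which one needs products.

\subsection{Algebras and symmetric powers}

Lemma~\ref{cells} is modelled on the filtrations of pushouts of free maps of monoids \cite{SS00} and of algebras over operads.
Our condition on $\Sym^n_Y$ is close to the symmetrizability of Gorchinskiy and Guletski\u{\i} \cite{GG16} and to the symmetric h-monoidality from which Pavlov and Scholbach deduce transfer for coloured operads \cite{PS18}.
Operadic expressions can neither repeat nor discard a variable.
Ours can do both, which accounts for the diagonals in $D_n$ and the condition on supports.

Badzioch \cite{Bad02} and Bergner \cite{Ber06} show that a functor from an algebraic theory to spaces that preserves products up to homotopy can be rigidified to one that preserves them strictly.
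For localizations of simplicial presheaves, these theorems suggest another route to condition (a) of Theorem~\ref{thm-main}, though we have not seen it carried out.
They do not address finite limits, and our proofs do not use them.

\subsection{Monads and fibrations}

We have borrowed the saturation terminology of Cavallo and Sattler \cite{CS25} rather than their theorems.
Those concern Garner's iteration, which identifies repeated solutions and produces a monad.
Our iteration makes no such identifications, and we do not construct a multiplication on $\Exq^\infty$.
For the Kan--Quillen model structure, the singular complex of the geometric realization is a left exact fibrant replacement monad.
We do not know whether the Joyal model structure has one.
The free monad on $\Exq$ is built using pointwise pushouts, which need not preserve left exactness.

We also do not know how many fibrations can be preserved.
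Remark~\ref{sharp} rules out preserving all fibrations of the Joyal model structure, and even all fibrations between quasi-categories.
That obstruction disappears when the model structure is right proper.
It remains open to us whether right properness, together with the conditions of Theorem~\ref{thm-main}, yields a left exact fibrant replacement that preserves fibrations.

\end{document}
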